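# Varieties of CM-type and the adjoint representation

Claude

*Autonomous unpublished manuscript*

## Introduction

Ekedahl showed in [Ek: Thm. 2.4] that when an algebra of correspondences separates the Hodge pieces of $H^n(X)$, the Hodge structure, the $F$-crystal and the $\ell$-adic representation can be described by the type of $X$. We give a simpler proof of this theorem.

The difficulty lies in the $\ell$-adic part, where Ekedahl introduces an auxiliary Hecke character and compares it with the cohomology place by place. We look instead at the Galois action on $E=\operatorname{End}_Z H^n$, where $Z$ is the centre of the algebra. The type cancels out of $E$. The Frobenius traces on $E$ are bounded rational integers, so its character is locally constant. The Hecke character then appears at the end as the representation itself.

For the Hodge structure and the $F$-crystal we essentially follow [Ek], which is also the source of the idea of controlling $\ell$-adic Frobenius elements through the crystal. Deducing finite monodromy from purity and integrality is a known method (cf. [Ka1: 8.14], and [K-W] for related results over number fields). The form closest to ours is in Koshikawa [Ko: §§3–4], who also treats unipotent representations by class field theory. For Hecke characters attached to certain invertible motives see [K-O].

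## 1. Preliminaries

Throughout, $k$ is a perfect field of characteristic $p\ge0$ with absolute Galois group $G_k$, and $\ell\neq p$ is a prime. We fix a smooth proper variety $X$ over $k$, a set $S$ of correspondences (cycles of codimension $\dim X$ on $X\times X$) and a degree $n$. Put
$$b=b_n(X),\qquad \mathrm{gr}^i=H^{n-i}(X,\Omega^i_{X/k}),\qquad H_r=H^n(X_{\bar k},\mathbb Q_r)\quad(r\ne p\text{ prime}).$$
If $p>0$, we write $W=W(k)$, $M=H^n_{\rm cris}(X/W)$ and $H_p=M[1/p]$. The Frobenius $F$ of $M$ is $\sigma$-linear and is bijective on $H_p$. The *realisations* are the $H_r$, together with de Rham cohomology if $p=0$ and rational singular cohomology if $k\subseteq\mathbb C$.

Besides standard facts, we use the following five results.

**(1.1)** *The trace of a correspondence is an integer, the same in all realisations. If $k=\mathbb F_q$, all complex absolute values of the eigenvalues of the Frobenius endomorphism $\pi$ equal $q^{n/2}$.*

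For projective $X$ over a finite field this is [De] and [K-M: Thm. 2], with the cycle class of [Gr]. The general case follows as usual. If $f:X'\to X$ is a smooth projective alteration ([Jo]), then $f^*$ is injective and $\operatorname{Tr}(f^*cf_*)=\deg f\cdot\operatorname{Tr}(c)$. Over an arbitrary field one specialises, the trace of an endomorphism of a lisse sheaf or a convergent isocrystal ([Og: §3]) being constant, and for $p=0$ one adds the comparison theorems. The common rational trace is integral because a lattice is preserved in every $H_r$.

**(1.2)** (Mazur–Ogus; [B-Og: §8], [Ek1: IV, 1.2].) *Suppose that $p>0$ and $b=\sum\dim\mathrm{gr}^i$. Then $M$ is torsion free. If $M^i$ is the image of $F^{-1}(p^iM)$ in $M/pM$, then $M^i/M^{i+1}\cong\mathrm{gr}^i$, compatibly with correspondences.*

For a place $v\mid\ell$ of a number field, let $G_v$ be the decomposition group and $C$ the completed algebraic closure of the local field.

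**(1.3)** (Faltings; [Fa], cf. [Ts: Thm. A1].) *If $k$ is a number field and $v\mid\ell$, then $H_\ell\otimes C\cong\bigoplus_i\mathrm{gr}^i\otimes_kC(-i)$, compatibly with $G_v$ and with correspondences.*

An algebraic Hecke character of a number field $K$ with algebraic part $\alpha$ is a character $\chi$ of the ideals prime to some modulus $\mathfrak m$ such that $\chi((\lambda))=\alpha(\lambda)$ for totally positive $\lambda\equiv1\bmod\mathfrak m$. A Galois character is *given by* $\chi$ if, at almost every prime $\mathfrak p$, it is unramified and sends the geometric Frobenius to $\chi(\mathfrak p)$.

**(1.4)** (Tate, Serre; [Se: Ch. III, §§1–2 and Appendix].) *Let $\psi:G_K\to\bar{\mathbb Q}_\ell^\times$ be a continuous character. Suppose that it has a Hodge–Tate weight $w_\iota\in\mathbb Z$ at each $\iota:K\to\bar{\mathbb Q}_\ell$, meaning that $\psi\otimes_{\iota,K_v}C(w_\iota)$ has a non-zero $G_v$-invariant, where $v$ is induced by $\iota$. Then $\psi$ is given by an algebraic Hecke character with algebraic part $\prod_\iota\iota^{w_\iota}$. In particular, $\psi$ has finite order if all $w_\iota$ are $0$.*

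**(1.5)** (Katz–Lang; [K-L: Thm. 1].) *Let $Y$ be a smooth, geometrically connected variety over a finite extension $K$ of the prime field of $k$. Put $\Pi=\pi_1(Y)$ and $\Delta=\pi_1(Y_{\bar K})$. The image of $\Delta$ in $\Pi^{\rm ab}$ is finite if $p=0$, and is the product of a finite group and a pro-$p$ group if $p>0$.*

We first make a single semi-simple algebra act on all realisations. Let $R=\mathbb Z\langle S\rangle$ be the free associative ring on $S$ and $t:R\to\mathbb Z$ the trace. Put
$$I=\{a\in R: t(aR)=0\},\qquad A=R/I.$$
The ideal $I$ is two-sided because $t(aa')=t(a'a)$.

**Lemma 1.6.** *i) The ideal $I^b$ kills every realisation, $A$ is free of finite rank over $\mathbb Z$, and $A\otimes\mathbb Q$ is semi-simple.*

*ii) Suppose that $A\otimes\mathbb Z_{(p)}$ is separable over $\mathbb Z_{(p)}$, which is automatic for $p=0$. Then for some integer $N$ invertible in $k$, the algebra $A[1/N]$ is separable over $\mathbb Z[1/N]$ and the ring homomorphism $(R/I^b)[1/N]\to A[1/N]$ has a section.*

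*Proof.* In the endomorphism algebra of a realisation, let $J\subseteq B$ be the linear spans of the images of $I$ and $R$. The trace vanishes on the ideal $J$, so its elements are nilpotent. Hence $J$ lies in the radical of $B$, and $J^b=0$. If $a_1,\dots,a_m\in R$ span $B$, then $a\mapsto(t(aa_j))_j$ embeds $A$ in $\mathbb Z^m$. If $a$ lies in the radical of $A\otimes\mathbb Q$, then every $aa'$ is nilpotent and so has trace $0$; thus $a=0$. This proves i).

For ii), let $N$ be a denominator of a separability idempotent. Then $A[1/N]$ is free over $\mathbb Z[1/N]$ and its Hochschild $H^2$ vanishes, so its square-zero extensions split ([C-E: XIV.2]). We lift successively modulo $I^2,\dots,I^b$. ∎

Under the hypothesis of ii) we fix such a section. Then $A[1/N]$ acts by correspondences on every realisation, with character $t$. As $t(aa')$ is non-degenerate, the action remains faithful after extending scalars to the coefficient field. A finite subset of $S$ generating $A$ gives the same $A$ and $t$. We construct the section from such a subset, and may therefore assume that $S$ is finite.

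We also need two lemmas on continuous finite dimensional $\mathbb Q_\ell$-representations that are *unipotent*, that is, have only trivial composition factors.

**Lemma 1.7.** *In (1.5), suppose that $Y$ has a $K$-point, so that $\Pi=\Delta\rtimes G_K$.*

*i) A continuous homomorphism from $\Delta$ to a commutative $\ell$-adic Lie group which is invariant under conjugation by $\Pi$ has finite image.*

*ii) $\Delta$ acts trivially on every unipotent representation of $\Pi$.*

*Proof.* The homomorphism in i) extends to a homomorphism on $\Pi$ that is trivial on $G_K$. Now apply (1.5), noting that a pro-$p$ subgroup of an $\ell$-adic Lie group is finite.

For ii), write the representation by upper unitriangular matrices. If $\Delta$ acts non-trivially, choose an off-diagonal entry that is not identically zero on $\Delta$ and is as close to the diagonal as possible. This entry is a non-zero $\Pi$-invariant homomorphism $\Delta\to\mathbb Q_\ell$, contradicting i). ∎

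The next statement is known (cf. the proof of [Ek: Thm. 2.4] and [I-Z: Lemma 2.1]). The exponential reduces it to (1.4).

**Lemma 1.8.** *Let $K$ be a number field. A unipotent representation of $G_K$ which is Hodge–Tate at all $v\mid\ell$ is trivial.*

*Proof.* Otherwise it has a subquotient $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c:G_K\to\mathbb Q_\ell$ a non-zero homomorphism. This subquotient is Hodge–Tate, so the extension splits over $C$. Thus for each $v\mid\ell$ there is an $x_v\in C$ with $c(g)=g(x_v)-x_v$ for $g\in G_v$.

For large $m$, the character $\psi=\exp(\ell^mc)$ and the elements $u_v=\exp(\ell^mx_v)$ are defined, and $\psi(g)=g(u_v)/u_v$ on $G_v$. So all weights of $\psi$ are $0$, and $\psi$ has finite order by (1.4). This forces $c=0$. ∎

## 2. The type and the cohomology

**Definition 2.1** ([Ek]). The pair $(X,S)$ is of *separable CM-type in degree $n$* if $b=\sum\dim\mathrm{gr}^i$, the algebra $A\otimes\mathbb Z_{(p)}$ is separable, and no two of the $S$-modules $\mathrm{gr}^i$ share a composition factor.

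Assume this. Let $\mathcal O$ be the centre of $A[1/N]$, and put $Z=\mathcal O\otimes\mathbb Q$ and $Z_\ell=Z\otimes\mathbb Q_\ell$. By separability, $A\otimes k$ is semi-simple with centre $\mathcal O\otimes k$ (cf. [D-I: Ch. II]). As $I$ acts nilpotently, the composition factors of the $\mathrm{gr}^i$ are simple $A\otimes k$-modules, and these correspond to the primitive idempotents of $\mathcal O\otimes k$.

Each such idempotent is non-zero on some $\mathrm{gr}^i$. For $p=0$ this follows from faithfulness on de Rham cohomology. For $p>0$ its unique lift to $\mathcal O\otimes W$ is non-zero on $M$, hence on $M/pM$. By (2.1) the index $i$ is unique. Summing the idempotents with the same index, we get orthogonal idempotents $e_0,\dots,e_n\in\mathcal O\otimes k$ with sum $1$ such that
$$e_i\text{ acts on }\mathrm{gr}^j\text{ as }\delta_{ij}.\tag{2.2}$$
For $p>0$ we also write $e_i$ for the lift to $\mathcal O\otimes W$. Put $\mu(x)=\sum_ix^ie_i$.

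The data $(A,t,(e_i))$ are the *type* of $(X,S)$. In the notation of [Ek], $t$ is the character of $[H^n(X)]$, whose irreducible constituents correspond to the homomorphisms $\rho:Z\to\bar{\mathbb Q}$. Once $\bar{\mathbb Q}$ is embedded in an algebraic closure of $k$ resp. $W[1/p]$, the integer $\tau(\rho)$ is the $i$ with $\rho(e_i)=1$. We write $t|_Z=\sum d(\rho)\rho$, so that $d(\rho)>0$ is the dimension of the $\rho$-isotypical component.

Three objects are associated to the type.

a) Let $k\subseteq\mathbb C$ and let $V$ be an $A\otimes\mathbb Q$-module with character $t$. Put $V^{i,n-i}=e_i(V\otimes\mathbb C)$. The corresponding filtration descends to $k$ as $\bigoplus_{j\ge i}e_j(V\otimes k)$.

b) Let $p>0$ and let $V$ be an $A\otimes\mathbb Z_p$-lattice with character $t$. A continuous $A$-linear action of $G_k$ on $V$ gives the $F$-crystal $(V\otimes W(\bar k))^{G_k}$ with $F=(1\otimes\sigma)\circ\mu(p)$.

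c) Let $K\subseteq k$ be a number field such that all $e_i$ lie in $Z\otimes K$. The associated algebraic part is the reflex norm
$$\alpha_K:K^\times\to Z^\times,\qquad\alpha_K(\lambda)=\operatorname{Nm}_{Z\otimes K/Z}\,\mu(\lambda).$$

In a) and b) the module $V$ is unique up to isomorphism; in b) this is because a separable $\mathbb Z_p$-order is a product of matrix algebras over unramified extensions of $\mathbb Z_p$. Its existence will come out of the proof.

**Remark.** Three conventions are needed in reading [Ek: Thm. 2.4]. First, if $S$ acts semi-simply, then $I$ acts as zero and the $A$-action is the given $S$-action. In general the two agree on the quotients of the $I$-adic filtration, and equivariance refers to $A$, as it does in Ekedahl's proof. Second, the formula displayed there for the algebraic part reduces literally to a power of the norm to $\mathbb Q$; elliptic curves with complex multiplication show that c) is meant. Third, the multiplicity called $\dim$ there must be $d(\rho)$ for the dimensions to add up.

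**Theorem 2.3** (Ekedahl). *Suppose that $(X,S)$ satisfies (2.1).*

*i) For $k\subseteq\mathbb C$, the Hodge structure $H^n(X(\mathbb C),\mathbb Q)$ with its $A$-action is the one in a). Moreover $H^n_{DR}(X/k)\cong V\otimes k$ as filtered $A\otimes k$-modules.*

*ii) For $p>0$, the $F$-crystal $M$ with its $A$-action is the one in b), for some action of $G_k$ on $V$.*

*iii) There are a finite extension $k'$ of $k$ and a subfield $K\subseteq k'$, finite over the prime field, such that $G_{k'}$ acts on $H^n(X_{\bar k},\mathbb Z_\ell)$ through a representation of $G_K$. If $p=0$, they can be chosen so that the action of $G_K$ on $H_\ell$ is given by an algebraic Hecke character $\chi$ with values in $Z^\times$ and algebraic part $\alpha_K$. Thus*
$$H_\ell\otimes\bar{\mathbb Q}_\ell\cong\bigoplus_\rho(\rho\circ\chi)^{\oplus d(\rho)}.$$

*iv) If $k$ is a number field and every irreducible constituent of $t$ over $\bar{\mathbb Q}$ has multiplicity one, then iii) holds with $k'=K=k$, and $\chi$ is independent of $\ell$.*

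*Proof.* For i), take $V=H^n(X(\mathbb C),\mathbb Q)$. Its Hodge components are $A$-stable and isomorphic to the $\mathrm{gr}^i\otimes_k\mathbb C$, so by (2.2) they are the $e_i(V\otimes\mathbb C)$. Likewise the Hodge filtration of $H^n_{DR}(X/k)$ is $\bigoplus_{j\ge i}e_jH^n_{DR}(X/k)$. This module is isomorphic to $V\otimes k$, as both have character $t$, and any isomorphism respects the $e_i$.

For ii), note that $F$ commutes with $A$ and so maps $e_iM$ into $\sigma(e_i)M$, injectively and with cokernel of finite length. Choose bases $(x_\nu)$ and $(y_\nu)$ of these two modules with $Fx_\nu=p^{m_\nu}y_\nu$. The $x_\nu$ with $m_\nu=j$ give a basis of $e_i(M^j/M^{j+1})$, so all $m_\nu$ equal $i$ by (1.2) and (2.2). Hence
$$F=\Phi\circ\mu(p),\tag{2.4}$$
where $\Phi$ is a $\sigma$-linear automorphism of $M$ commuting with $A$. As $(M,\Phi)$ is a unit root crystal, the fixed points $V$ of $\Phi\otimes\sigma$ in $M\otimes_WW(\bar k)$ satisfy $V\otimes W(\bar k)=M\otimes_WW(\bar k)$ ([Ka: 4.1.1]). So $V$ has character $t$, and taking $G_k$-invariants gives ii).

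We prove iii) and iv) together, in four steps. Let $E_r$ be the algebra of linear endomorphisms of $H_r$ commuting with $Z$. Its centre is $Z$ tensored with the coefficient field, and its units act on it by conjugation.

*Step 1. If $k=\mathbb F_q$, the trace of $\pi$ on $E_\ell$ is an integer of absolute value at most $b^2$.*

Let $(z_\nu)$ and $(z'_\nu)$ be dual bases of $Z$ for $\operatorname{Tr}_{Z/\mathbb Q}$, so that $\sum_\nu\rho(z_\nu)\rho'(z'_\nu)=\delta_{\rho\rho'}$. After extending scalars, $H_r$ is the sum of the eigenspaces $H_{r,\rho}$ of $Z$, and $E_r=\bigoplus_\rho\operatorname{End}H_{r,\rho}$. Therefore
$$\operatorname{Tr}(\pi\mid E_r)=\sum_\rho\operatorname{Tr}(\pi\mid H_{r,\rho})\operatorname{Tr}(\pi^{-1}\mid H_{r,\rho})=\sum_\nu\operatorname{Tr}(\pi z_\nu\mid H_r)\operatorname{Tr}(\pi^{-1}z'_\nu\mid H_r).$$
By (1.1) and the Cayley–Hamilton theorem, $\pi^{-1}$ is a polynomial in $\pi$ with rational coefficients independent of $r$. By (1.1) again, the right hand side is a rational number independent of $r$, including $r=p$.

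This number is integral at each $r\neq p$, since $\pi$ is an automorphism of a lattice in $H_r$ and so preserves a lattice in $E_r$. At $p$, write $q=p^s$. By (2.4),
$$\pi=F^s=\Phi^sz\qquad\text{with }z\in(Z\otimes W[1/p])^\times.$$
The central factor $z$ disappears under conjugation, and $\Phi^s$ is a linear automorphism of $M$. So the number is integral at $p$ too.

Finally, the eigenvalues of $\pi$ on $E_\ell$ are quotients of eigenvalues on $H_\ell$. They have absolute value $1$, and there are at most $b^2$ of them.

*Step 2. The action on $E_\ell$ becomes unipotent on a finite covering.*

Let $k$ be arbitrary again. Choose a finitely generated subring $D\subseteq k$ containing $1/(N\ell)$ such that $e_i\in\mathcal O\otimes D$ and such that $X$ and the cycles in $S$ extend to a smooth proper family and flat cycles over $U=\operatorname{Spec}D$. After shrinking $U$, it is smooth over $\mathbb Z$ resp. $\mathbb F_p$, and the Hodge cohomology of the family is locally free and commutes with base change.

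Every fibre has the same $b$ and $t$ as $X$, hence the same algebra $A$, acting through the same section. The identities (2.2) hold over $D\subseteq k$, and so on every fibre. Thus the fibres over finite fields and number fields satisfy (2.1).

The group $G_k$ acts on the $\ell$-adic cohomology through $\pi_1(U)$, which commutes with $A$. By the Chebotarev theorem ([Se1: Thm. 7]), the Frobenius elements of the points of $U$ with values in finite fields are dense in $\pi_1(U)$. By Step 1, the character of $E_\ell$ therefore takes only finitely many values. Being continuous, it equals $\dim E_\ell$ on an open subgroup. This subgroup acts unipotently, since in characteristic $0$ the character determines the composition factors.

*Step 3. Descent to $K$.*

Let $Y$ be $U\otimes\mathbb Q$ if $p=0$ and $U$ if $p>0$. At the cost of a finite extension $k'$ of $k$, we may replace $Y$ by any connected finite étale covering. So we may assume that $\Pi=\pi_1(Y)$ is unipotent on $E_\ell$ and that $Y$ has a point $y$ over its field of constants $K\subseteq k'$. Write $\Pi=\Delta\rtimes G_K$.

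By (1.7 ii), $\Delta$ acts trivially on $E_\ell$. It therefore acts on $H_\ell$ through $Z_\ell^\times$. As $\Pi$ commutes with $Z_\ell$, this action has finite image by (1.7 i). The same then holds on $H^n(X_{\bar k},\mathbb Z_\ell)$, whose torsion is finite.

Let $\Delta_0\subseteq\Delta$ be the kernel of the latter action, and pass to the covering with group $\Delta_0\rtimes G_K$. Now $\Pi$, and with it $G_{k'}$, acts through the representation of $G_K$ on the cohomology of the fibre $X_y$. This proves the first assertion of iii).

*Step 4. The Hecke character.*

Let $p=0$. In case iii), the idempotents $e_i$ lie in $Z\otimes K$ because $Y$ is geometrically connected over $K$. So $X_y$ has the same type as $X$, and we replace $X$ by $X_y$. The representation $E_\ell\subseteq H_\ell\otimes H_\ell^\vee$ is unipotent, and Hodge–Tate by (1.3), hence trivial by (1.8). In case iv), we put $K=k$ and note that the commutant of $A$ on $H_\ell$ is $Z_\ell$ by Schur's lemma. In both cases, then, $G_K$ acts on $H_\ell$ through a character
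$$\chi:G_K\to Z_\ell^\times.$$

For almost all $\mathfrak p$, the character $\chi$ is unramified at $\mathfrak p$ and, for all $z\in Z$, the number $t(\chi(\mathrm{Fr}_{\mathfrak p})z)$ is the trace of $\pi z$ on the reduction of $X$ at $\mathfrak p$. By (1.1) it is rational and independent of $\ell$. The form $t(zz')$ is non-degenerate on $Z$, since all $d(\rho)$ are positive. Hence $\chi(\mathrm{Fr}_{\mathfrak p})$ lies in $Z^\times$, and in case iv) it is independent of $\ell$.

For $\rho:Z\to\bar{\mathbb Q}_\ell$, the $\rho$-eigenspace of $H_\ell\otimes\bar{\mathbb Q}_\ell$ is a sum of $d(\rho)$ copies of $\rho\circ\chi$. By (1.3) and (2.2), the weight of $\rho\circ\chi$ at $\iota$ is the $i$ with $(\rho\otimes\iota)(e_i)=1$. By (1.4), $\rho\circ\chi$ is given by an algebraic Hecke character with algebraic part
$$\lambda\mapsto\prod_\iota(\rho\otimes\iota)(\mu(\lambda))=\rho(\alpha_K(\lambda)).$$
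Taking a common modulus for the finitely many $\rho$, we see that $\mathfrak p\mapsto\chi(\mathrm{Fr}_{\mathfrak p})$ is a $Z^\times$-valued algebraic Hecke character with algebraic part $\alpha_K$. ∎

**Remark.** i) Ekedahl also allows $X$ to be a motive. One then replaces each cohomology group by its image under a projector with denominators invertible in $k$. These denominators are inverted in (1.6), the projector is spread out along with $S$, and (1.2) is used for the direct factor, as it is in [Ek]. A Tate twist only shifts the index $i$. The proof is otherwise unchanged.

ii) The following parts of the original proof are no longer needed:

- the auxiliary Hecke character, and the enlargement of $Z$ required for its existence;
- the comparison of its valuations with the Frobenius slopes by averaging $\tau$ over orbits;
- the bound on the orders of roots of unity among $\ell$-adic eigenvalues;
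- the Frattini argument and Hilbert's irreducibility theorem;
- the study of inertia groups, including Sen's theorem on Hodge–Tate representations;
- the separate proof of iv) through the algebra of all correspondences of each reduction.

The theorems of Deligne, Katz–Messing, Mazur–Ogus, Chebotarev, Faltings and Katz–Lang are common to both proofs. We use Faltings' isomorphism together with its compatibility with correspondences, and Katz–Lang in both characteristics. The one additional input is (1.4), which concerns only one-dimensional representations and takes the place of Sen's theorem.

## Bibliography

[B-Og] P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton Univ. Press, 1978.

[C-E] H. Cartan, S. Eilenberg, *Homological algebra*, Princeton Univ. Press, 1956.

[De] P. Deligne, La conjecture de Weil I, *Publ. Math. IHES* 43 (1974), 273–307.

[D-I] F. DeMeyer, E. Ingraham, *Separable algebras over commutative rings*, Lecture Notes in Math. 181.

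[Ek] T. Ekedahl, Varieties of CM-type, arXiv:alg-geom/9512004.

[Ek1] T. Ekedahl, *Diagonal complexes and F-gauge structures*, Hermann, 1986.

[Fa] G. Faltings, $p$-adic Hodge theory, *J. Amer. Math. Soc.* 1 (1988), 255–299.

[Gr] M. Gros, Classes de Chern et classes de cycles en cohomologie de Hodge–Witt logarithmique, *Mém. Soc. Math. France* 21 (1985).

[I-Z] K. Ito, H. Zou, Semisimplicity, purity and Mumford–Tate conjecture for hyper-Kähler varieties, arXiv:2610.07890.

[Jo] A. J. de Jong, Smoothness, semi-stability and alterations, *Publ. Math. IHES* 83 (1996), 51–93.

[K-O] B. Kahn, N. Otsubo, Periods and CM motives of abelian type, arXiv:2611.13723.

[Ka] N. M. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350, 69–190.

[Ka1] N. M. Katz, *Exponential sums and differential equations*, Ann. of Math. Studies 124, 1990.

[K-L] N. M. Katz, S. Lang, Finiteness theorems in geometric classfield theory, *Enseign. Math.* 27 (1981), 285–319.

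[K-M] N. M. Katz, W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, *Invent. Math.* 23 (1974), 73–77.

[K-W] M. Kisin, S. Wortmann, A note on Artin motives, *Math. Res. Lett.* 10 (2003), 375–389.

[Ko] T. Koshikawa, Overconvergent unit-root $F$-isocrystals and isotriviality, arXiv:1511.02884.

[Og] A. Ogus, $F$-isocrystals and de Rham cohomology II: convergent isocrystals, *Duke Math. J.* 51 (1984), 765–850.

[Se] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[Se1] J.-P. Serre, Zeta and $L$ functions, in *Arithmetical algebraic geometry*, Harper & Row, 1965, 82–92.

[Ts] T. Tsuji, Semi-stable conjecture of Fontaine–Jannsen: a survey, *Astérisque* 279 (2002), 323–370.
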